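\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact criterion for coherence controlled binding and splitting of soliton pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when partial coherence changes the final outcome of the interaction of two solitons in a slow Kerr medium. Using an exact factorization of the Manakov scattering problem, we prove that a source can permanently split an in-phase pair {\em if and only if} its degree of coherence takes negative values. A flat-top angular spectrum switches a well separated pair repeatedly between binding and splitting, at explicit thresholds. A Gaussian spectrum, for which the reversal was first predicted, does not: in-phase pairs stay bound at every separation and coherence length, and well separated out-of-phase pairs split.
\end{abstract}

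\maketitle

Forces between optical solitons allow one beam of light to steer another~\cite{Stegeman}. For coherent beams in a Kerr medium, the relative phase selects the outcome. Two in-phase solitons form a bound state, and two out-of-phase solitons move apart~\cite{Gordon}.

Media with a slow response also support partially coherent solitons~\cite{Mitchell}, and coherence then becomes a second control parameter. Ku, Shih, Sukhorukov, and Kivshar~\cite{Ku} found that making a pair partially incoherent as a whole can turn attraction into repulsion, and the reverse. Their evidence came from an experiment and from simulations with a Gaussian angular spectrum, both over a finite length. They argued that the threshold width of the spectrum is roughly inversely proportional to the separation.

Anderson {\em et al.}~\cite{Anderson} later derived explicit expressions for the dynamics of well separated solitons, and found that the interaction may reverse and need not vary monotonically with coherence. In contrast, simulations of a saturable medium with a Gaussian spectrum showed only a weakening of the usual attraction and repulsion~\cite{Zhang}. The Kerr model is integrable~\cite{Manakov,Hansson}, so the final outcome is encoded in a scattering problem. That problem has been studied for pairs of coherent or two-component pulses~\cite{Tsoy,Desaix}, and an adiabatic theory describes trains of nearly ideal vector solitons~\cite{Gerdjikov}. To our knowledge, however, no criterion has been established for a {\em permanent} reversal by a partially coherent input, which radiates and may be far from any soliton solution.

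In this Letter, we derive such a criterion with radiation fully included. We show that the outcome depends on the sign of the coherence function, so that spectra of equal width can act in opposite ways. We also obtain bounds on the position of the light that hold at all propagation distances.

We first state the results, and then give their proofs. Finally, we discuss their relation to the earlier observations.

We use the coherent density approach~\cite{Christodoulides}, with the model of Ref.~\cite{Ku} written in units of the beam width,
\begin{equation}\label{nls}
 iE_z+\tfrac12E_{xx}+IE=0,\qquad I=\|E\|^2 .
\end{equation}
The components $E_\theta$ are labeled by the normalized angle, and $\langle E,F\rangle=\int E_\theta^*F_\theta\,G(\theta)\,d\theta$. The spectrum $G$ is any even probability distribution with finite moments. Its variance is $\sigma^2$, and its degree of coherence is $\mu(x)=\int G e^{i\theta x}d\theta$. The input is $E_\theta=q(x)e^{i\theta x}$, where
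\[
 q(x)=A\left[\sech(x+d)+e^{i\phi}\sech(x-d)\right].
\]
The field stays smooth and localized, and its power $P=\int I\,dx$ is conserved.

The Manakov scattering problem for a scalar $m$ and a vector $n$ reads
\begin{equation}\label{zs}
 m_x=-\langle E,n\rangle,\qquad n_x=-sn+Em,
\end{equation}
with ${\rm Re}\,s>0$ and $(m,n)\to(1,0)$ as $x\to-\infty$. The analytic function $a(s)=m(+\infty)$ does not depend on $z$ and tends to $1$ as $s\to+\infty$. Each zero $s=\eta-iv$ of $a$ represents a soliton of amplitude $\eta$ and transverse velocity $v$~\cite{Manakov}.

At the input, we put $u(x)=q(-x)$ and $M(x)=m(-x)$. Eliminating $n$ leaves one scalar equation,
\begin{equation}\label{M}
 M'(x)=u^*(x)\int_x^\infty\!\mu(y-x)e^{-s(y-x)}u(y)M(y)\,dy,
\end{equation}
with $M(+\infty)=1$. The function $h(s)=M(0)$ is the analogue of $a$ for one half of the input. Our starting point is the identity
\begin{equation}\label{fact}
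\begin{split}
 a(s)&=h(s)^2-e^{-i\phi}H(s),\\
 H(s)&=\int_0^\infty\!\!\int_0^\infty\mu(x+y)\,w(x)w(y)\,dx\,dy,
\end{split}
\end{equation}
where $w=ue^{-sx}M$. It is exact for all $A$, $d$, $\phi$, and $G$.

We suppose that each half of the input carries a soliton, so that $h$ has a zero $s_0$ with real part $\eta_0>0$. For $\phi=0$ or $\pi$, we take this to mean that $h$ has a positive zero, and $s_0$ is the largest one. The coupling of the two solitons is measured by the conserved number
\[
 \Delta=e^{-i\phi}H(s_0)=-a(s_0).
\]

For $\phi=0$ or $\pi$, binding and splitting can be read directly in the intensity. If $\Delta>0$, then $a$ has a real zero above $s_0$, and at {\em every} $z$ there is a point $x_*$ with
\begin{equation}\label{bound}
 I(\pm x_*,z)\ge\frac{s_0^2}{4},\qquad
 |x_*|\le\frac{1}{2s_0}\ln\frac1\Delta+\frac{P}{s_0^2}.
\end{equation}
A spot with at least a quarter of the soliton peak intensity thus stays near the axis forever, and we call the pair bound. If $a$ has a zero $\eta-iv$ with $v\ne0$, then at every $z>0$ there is a point $x_*$ with
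\begin{equation}\label{escape}
 I(\pm x_*,z)\ge\eta^2/4,\qquad x_*\ge|v|z-{\rm const}.
\end{equation}

Our first result needs no small parameter. {\em If $\mu\ge0$ and $\phi=0$, then $\Delta>0$ for every separation and every coherence length. Moreover, no moving soliton is stronger than the strongest soliton at rest.} Weaker moving solitons may be emitted, as happens already for coherent light~\cite{Tsoy,Desaix}.

Our second result gives the outcome for well separated beams with any phase and spectrum. Let $A$, $1/\eta_0$, and $1/|h'(s_0)|$ be bounded. Throughout, $C$ and $c$ denote positive constants that depend only on the assumed bounds. {\em For large $d$, the function $a$ has exactly two zeros $s_\pm$ near $s_0$, and}
\begin{equation}\label{law}
 (s_+-s_-)^2=\frac{4\Delta}{h'(s_0)^2}+O\big(e^{-(2\eta_0+c)d}\big).
\end{equation}
The natural scale of $\Delta$ is $e^{-2\eta_0d}$, and the coherence length may even be shorter than the beam width. For $\phi=0$ or $\pi$, the zeros are real or complex conjugate. A negative $\Delta$ therefore splits the pair as soon as the first term exceeds the remainder.

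The law becomes explicit when $\nu=\sigma^2+|A-1|+e^{-cd}$ is small. The bounds above then hold automatically, $s_0=1+O(\nu)$, and
\begin{equation}\label{explicit}
 (s_+-s_-)^2=16e^{-2s_0d}\left[e^{-i\phi}\mu(2d)+O(\nu|\ln\nu|)\right].
\end{equation}
Let us fix the shape of the spectrum, $\mu(x)=\mu_1(\sigma x)$, and take $d$ large with $\sigma d$ bounded and $A=1+O(\sigma^2)$. Wherever $\mu_1(2\sigma d)<0$, the out-of-phase pair binds, while the in-phase pair splits with velocities $v\simeq\pm2e^{-d}|\mu(2d)|^{1/2}$.

Together with the first result, this gives the criterion. {\em A spectral shape can split an in-phase pair if and only if $\mu_1$ takes a negative value.} Here splitting means that, for some $\sigma$, $A$, and $d$, the strongest emerging solitons all move.

Each simple zero of $\mu_1$ marks a reversal. For a flat-top spectrum, $\mu_1$ is a sinc function, and the thresholds for its angular half-width inside the medium are
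\begin{equation}\label{slit}
 \vartheta_j=\frac{j\lambda}{2n_0L}\left[1+O\!\left(\frac{\ln d}{d^2}\right)\right],
\end{equation}
for each fixed $j=1,2,\dots$. Here $L$ is the physical distance between the beams, $\lambda$ is the vacuum wavelength, and $n_0$ is the refractive index. This proves, for such a source, the inverse scaling suggested in Ref.~\cite{Ku}. For $\phi=\pi/2$, the imaginary part of Eq.~\eqref{explicit} shows that the stronger soliton leaves on the right when $\mu(2d)>0$ and on the left when $\mu(2d)<0$. The energy exchange thus reverses at the same thresholds. The leading term of Eq.~\eqref{explicit} has the form expected from the adiabatic theory~\cite{Gerdjikov}, with $\mu(2d)$ as the overlap of polarizations, and repeated reversals are in line with Ref.~\cite{Anderson}.

For the Gaussian spectrum, $\mu=e^{-\sigma^2x^2/2}$, the leading term of Eq.~\eqref{explicit} falls below the remainder when $\sigma d$ is large. Radiation or the overlap of the tails might then be expected to reverse the outcome. Our third result excludes this. {\em For a Gaussian spectrum and any given bounds on $\sigma$, $A$, and $1/s_0$, there is a $d_0$ such that, for all $d>d_0$, the zeros $s_\pm$ are real if $\phi=0$ and nonreal if $\phi=\pi$.}

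We now turn to the proofs, beginning with Eq.~\eqref{fact}. The input satisfies $E_\theta^*(-x)=e^{-i\phi}E_\theta(x)$. By Eqs.~\eqref{zs}, the expression
\[
 m(-x)m(x)-e^{-i\phi}\int n_\theta(-x)\,n_\theta(x)\,G\,d\theta
\]
then has zero derivative. It tends to $a$ as $x\to+\infty$. At $x=0$ it gives Eq.~\eqref{fact}, because $n_\theta(0)=\int_0^\infty e^{-i\theta x}w\,dx$.

Next we connect the scattering data with the intensity, using a vector form of the Pr\"ufer angle known from the scalar problem~\cite{Klaus}. At any $z$, let $\eta={\rm Re}\,s$, $\rho=|m|^2+\|n\|^2$, and $p=\|n\|^2/\rho$. Equations~\eqref{zs} give
\[
 \rho_x=-2\eta p\rho,\qquad p_x\le-2\eta p(1-p)+2\sqrt{Ip(1-p)} .
\]
In particular $\rho\le1$, so $|M|\le1$. Also $p_x\le-\eta p(1-p)+I/\eta$, whence $\int_{-\infty}^xp(1-p)\le P(x)/\eta^2$, where $P(x)=\int_{-\infty}^xI$.

Suppose that $p(x)>1/2$, and let $x_*<x$ be the last point at which $p=1/2$. There $p_x\ge0$, and between $x_*$ and $x$ we have $p\ge1-2p(1-p)$. It follows that
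\begin{equation}\label{spot}
 I(x_*)\ge\eta^2/4,\qquad \rho(x)\le e^{-2\eta(x-x_*)+4P(x)/\eta}.
\end{equation}

For $\phi=0$ (upper sign) or $\pi$ (lower sign), propagation preserves the symmetry $E(-x)=\pm\hat E(x)$, where $\hat E_\theta=E_{-\theta}$. For real $s$, the expression $m^*(-x)m(x)\mp\langle\hat n(-x),n(x)\rangle$ is then independent of $x$ and equals $a(s)$. Taking $s=s_0$ and $x=0$, we find at every $z$
\[
 \|n(0)\|^2\ge|m(0)|^2+\Delta .
\]
If $\Delta>0$, then $p(0)>1/2$ and $\rho(0)\ge\Delta$. Since $P(0)=P/2$, Eq.~\eqref{spot} gives Eq.~\eqref{bound}.

For these phases, nonreal zeros of $a$ come in conjugate pairs, so we may choose one with $v>0$. At this zero, $e^{sx}(m,n)\to(0,b)$ as $x\to+\infty$, with $b\ne0$. The second half of the Lax pair,
\begin{align*}
 2m_z&=i\left[-Im+\langle E_x,n\rangle+s\langle E,n\rangle\right],\\
 2n_z&=i\left[(E_x-sE)m+s^2n+E\langle E,n\rangle\right],
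\end{align*}
gives $a_z=0$ and $b_z=is^2b/2$, so that $\|b\|\propto e^{\eta vz}$. Letting $x\to+\infty$ in Eq.~\eqref{spot} yields $x_*\ge\eta^{-1}\ln\|b\|-2P/\eta^2$, which is Eq.~\eqref{escape}.

The first result follows from an argument of Perron--Frobenius type. Let $\mu\ge0$ and $\phi=0$ or $\pi$, so that $u>0$ for $x>0$. For large real $s$, $M$ is uniformly close to $1$. As long as $M\ge0$ on $x\ge0$, Eq.~\eqref{M} makes it nondecreasing there, with minimum $h(s)$. Since $M$ is continuous in $s$ uniformly in $x$, it stays positive as $s$ is lowered, until $s$ reaches $s_0$. The limiting function $M_0$ cannot vanish on a maximal interval $[0,x_1]$ with $x_1>0$, because $\mu>0$ near the origin would give $M_0'>0$ just below $x_1$. Hence $w>0$ for $x>0$, and
\[
 H_0\equiv H(s_0)>0 .
\]
For $\phi=0$ this says that $\Delta>0$.

The same argument shows that $s_0$ exists for sufficiently strong beams. If $M$ is positive and nondecreasing, integration of Eq.~\eqref{M} over $(0,d)$ and division by $M(d)$ give
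\[
 \int_0^d\!dx\int_d^\infty\!dy\;u(x)\mu(y-x)e^{-s(y-x)}u(y)\le1 .
\]
The left side is proportional to $A^2$. Thus $s_0$ exceeds any given $s$ once $A$ is large, uniformly for $d\ge1$ and bounded $\sigma$.

For $\phi=0$, $u$ is positive on the whole line. We integrate Eq.~\eqref{M} from $-\infty$ and write it as $M=a(s)+T_sM$. Suppose that $a(\eta-iv)=0$, but that $a$ has no real zero in $[\eta,\infty)$. Lowering $s$ as before, we find $0<a(\eta)\le M\le1$ at $s=\eta$. Then $T_\eta M\le[1-a(\eta)]M$, so $T_\eta^j1\to0$ as $j\to\infty$. The solution at $s=\eta-iv$ obeys $|M|\le T_\eta|M|$, hence $|M|\le T_\eta^j1$ for all $j$, and it must vanish. This contradicts $M(+\infty)=1$ and completes the first result.

For the second result, we note that $|u|\le4Ae^{-|\xi|}$ on $x\ge0$, where $\xi=x-d$. At $z=0$ and $s=s_0$ we have $m(0)=0$, so $p(0)=1$. The first inequality in Eq.~\eqref{spot} gives $\eta_0\le4A$ and $|x_*+d|\le C$. The second gives $\|n(x)\|\le Ce^{-\eta_0(x+d)}$ for $x\le0$. Integrating $m_x=-\langle E,n\rangle$ from $x=0$, we obtain $|M|\le Ce^{(1+\eta_0)\xi}$ for $0\le x\le d$. Together with $|M|\le1$, this shows that at $s=s_0$
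\begin{equation}\label{local}
 |w(x)|\le Ce^{-\eta_0d}e^{-|\xi|},\qquad x\ge0 .
\end{equation}

Now let $t=s-s_0$. In the disc $|t|\le\eta_0/2$ we have $|h|\le1$ and
\[
 \|n(0;s)\|\le\varepsilon\equiv\int_0^\infty|u|e^{-\eta_0x/2}dx\le Ce^{-cd}.
\]
In a smaller fixed disc, Cauchy's estimates give $h=h'(s_0)t+O(t^2)$, $|h|\ge c|t|$, and $n(0;s)=n(0;s_0)+O(\varepsilon t)$. Since $|H|\le\varepsilon^2$, Rouch\'e's theorem gives exactly two zeros $t_\pm$ of $a$ there. They obey $|h|\le\|n(0)\|$, so $|t_\pm|\le Ce^{-\eta_0d}$. On this scale,
\[
 a=h'(s_0)^2t^2-\Delta+O\big(e^{-(2\eta_0+c)d}\big).
\]
We integrate $ta'/a$ and $t^2a'/a$ around a circle whose radius is a large fixed multiple of $e^{-\eta_0d}$. This gives $(t_++t_-)^2=0$ and $t_+^2+t_-^2=2\Delta/h'(s_0)^2$, up to the same remainder, and Eq.~\eqref{law} follows.

For small $\nu$ and ${\rm Re}\,s\ge1/2$, we write Eq.~\eqref{M} as $M(x)=1-\int_x^\infty K(x,y)M(y)\,dy$, with
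\[
 K(x,y)=u(y)\int_x^yu^*(x')\mu(y-x')e^{-s(y-x')}dx' .
\]
Since $|1-\mu(x)|\le\sigma^2x^2/2$, replacing $\mu$ by $1$ and $u$ by $\sech\xi$ changes $K$ by $O(\nu)$ in the norm $\int_0^\infty\sup_{0\le x\le y}|K|\,dy$. The resulting one-soliton equation has the solution $(s+\tanh\xi)/(s+1)$. By Gronwall's inequality, $M$ differs from it by $O(\nu)$, uniformly on $x\ge0$. Hence $h=(s-1)/(s+1)+O(\nu)$, so that $s_0=1+O(\nu)$ and $h'(s_0)=1/2+O(\nu)$. Also, $s_\pm$ are the only zeros of $a$ with ${\rm Re}\,s\ge1/2$.

At $s=s_0$ we then have $e^{s_0d}w=\frac12\sech^2\xi+O(\nu)$ for $|\xi|\le|\ln\nu|$, and Eq.~\eqref{local} controls the remaining $\xi$. The integrated error is $O(\nu|\ln\nu|)$. The weight $\frac12\sech^2\xi$ is even and has unit area, and $|\mu''|\le\sigma^2$. Therefore $e^{2s_0d}H(s_0)=\mu(2d)+O(\nu|\ln\nu|)$, which proves Eq.~\eqref{explicit}. Equation~\eqref{slit} is the case $\nu=O(d^{-2})$.

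It remains to treat the Gaussian spectrum. We put $k(x)=\mu(x)e^{-s_0x}$ and $f=uM_0$, and first verify that $h'(s_0)\ge c$. Iteration of Eq.~\eqref{M} writes $h$ as an alternating series of integrals over $0<x_1<y_1<\dots<x_j<y_j$. Differentiating it term by term gives
\[
 h'(s_0)=\iint_{0<x<y}\widetilde M(x)u(x)\,(y-x)k(y-x)f(y)\,dx\,dy,
\]
where $\widetilde M(x)$ is the same series restricted to $(0,x)$. It satisfies $\widetilde M'(y)=-u(y)\int_0^yk(y-x)u\widetilde M\,dx$, with $\widetilde M(0)=1$ and $\widetilde M(\infty)=h$. Lowering $s$ to $s_0$ as before shows that $0\le\widetilde M\le1$. Both $|\widetilde M'|$ and $M_0'$ are at most $Cu$, so $\widetilde M\ge1/2$ for $x<d-C$ and $M_0\ge1/2$ for $y>d+C$. The unit square at the corner of this region contributes at least $c$ to the integral.

The two zeros $s_\pm$ therefore exist for large $d$. For $\phi=0$, $a$ is negative at $s_0$ and positive at both ends of the real diameter of our disc, so both zeros are real.

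For $\phi=\pi$, we must show that $a=h^2+H$ is positive on that diameter. Let $\omega(x)=e^{s_0x/4}$. For $|t|\le s_0/4$ we have $|e^{-tx}M|\le\omega$, and Schwarz's lemma gives $|e^{-tx}M-M_0|\le C|t|\omega$. Hence, for real $t$,
\begin{align*}
 a&\ge(c-C\varepsilon^2)t^2-C|t|Q+H_0,\\
 Q&=\int_0^\infty\!\!\int_0^\infty k(x+y)u(x)\omega(x)f(y)\,dx\,dy .
\end{align*}
It suffices to prove that $Q^2/H_0\to0$ uniformly as $d\to\infty$. Here
\[
 u=\frac{2A\sinh d\,\sinh x}{\cosh^2d+\sinh^2x},
\]
so $u$ increases on $(0,d)$. Also $u/\sinh x$ decreases for $x>0$, which gives $\int_0^xu\ge u(x)\tanh(x/2)$. We take large numbers $\Lambda$ and $R$, put $\kappa=s_0/2+\sigma^2R$ and $\delta=\Lambda/\kappa$, and divide $Q$ into four parts.

(i) In the region $y\le x$ we have $M_0(y)\le[M_0(x)M_0(y)]^{1/2}$. The Cauchy--Schwarz inequality gives $Q_1^2\le\varepsilon^2H_0$.

(ii) In the region $x<y\le R$ we have $Q_2\le\varepsilon\int_0^Rfe^{-s_0y}dy$. Since $H_0\ge\mu(2R)(\int_0^Rfe^{-s_0y}dy)^2$, we get $Q_2^2\le\varepsilon^2H_0/\mu(2R)$.

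(iii) In the region $x>\delta$, $y>\max(x,R)$, let $F(x)=\int_{\max(x,R)}^\infty k(x+y)f(y)\,dy$. For $0<x'<x$ we have $k(y-x')\ge k(y)\ge e^{(s_0+\sigma^2R)x}k(x+y)$. Integrating Eq.~\eqref{M} over $(0,x)$ thus gives
\[
 M_0(x)\ge u(x)\tanh(x/2)\,e^{(s_0+\sigma^2R)x}F(x).
\]
Since $Q_3=\int_\delta^\infty u\omega F\,dx$ and $\int uFM_0\,dx\le H_0$, the Cauchy--Schwarz inequality yields
\[
 \frac{Q_3^2}{H_0}\le\int_\delta^\infty e^{-\kappa x}\coth\frac x2\,dx
 \le\Big(\frac2{s_0}+\frac2\Lambda\Big)e^{-\Lambda}.
\]

(iv) In the remaining region, $x\le\delta$ and $y>R$. Let $N(x)=\int_R^\infty k(y-x)f(y)\,dy$, so that $Q_4\le e^{\Lambda/2}\int_0^\delta u(x)N(-x)\,dx$. We have $\delta\le2\Lambda/s_0$ and $\sigma\delta\le\Lambda/\sqrt{2s_0R}$. For any integer $J$ we can therefore choose $R$, and then $d\ge R$, so that all shifts $\ell=2j\delta$ with $1\le j\le J$ obey $\sigma\ell\le1$ and $\ell+\delta\le R$. The Gaussian identity $k(y-\ell)k(y+\ell)=e^{-\sigma^2\ell^2}k(y)^2$ implies
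\[
 N(-x)^2\le e\,N(-x-\ell)\,N(\ell-x).
\]
For $0<x<\delta$, neither $u(\ell+x)$ nor $u(\ell-x)$ is smaller than $u(x)$. Hence
\begin{align*}
 Q_4^2&\le e^{\Lambda+1}\int_\ell^{\ell+\delta}u(x)N(-x)\,dx\int_{\ell-\delta}^{\ell}u(x)N(x)\,dx\\
 &\le e^{\Lambda+1}\int_\ell^{\ell+\delta}f(x)N(-x)\,dx,
\end{align*}
where the last step uses $M_0'\ge uN$ on $(0,R)$. The $J$ intervals are disjoint, and $\int_0^\infty f(x)N(-x)\,dx\le H_0$. Summing over $j$ gives $Q_4^2\le e^{\Lambda+1}H_0/J$.

Taking $\Lambda$, $J$, $R$, and $d$ large, in this order, makes all four ratios $Q_i^2/H_0$ as small as we wish. This proves the third result.

These results do not conflict with repulsion observed over a finite length, because the initial force and the final outcome can differ. The momentum balance of Eq.~\eqref{nls} gives
\[
 \frac{d^2}{dz^2}\int_0^\infty xI\,dx=\Big[\|E_x\|^2-\tfrac14I_{xx}-\tfrac12I^2\Big]_{x=0}.
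\]
For $\phi=0$ and $z=0$, the right side equals $q(0)^2[\sigma^2-\frac12-(2A^2-1)\sech^2d]$. With a Gaussian spectrum, $\sigma^2>1/2$, and large $d$, the two halves of the beam first accelerate apart, and yet the pair obeys Eq.~\eqref{bound} forever. For bounded $\sigma d$ and $A=1+O(\sigma^2)$, Eq.~\eqref{explicit} gives the beat period $4\pi/|s_+^2-s_-^2|\simeq(\pi/2)e^{d+\sigma^2d^2}$. It grows with incoherence, as reported in Ref.~\cite{Ku}, but it does not diverge.

The simulations of Ref.~\cite{Ku} correspond to $d=2$. Our first result covers this value, so in-phase repulsion in that Gaussian model cannot end in a splitting of the pair. We have not evaluated $d_0$, and we make no claim about out-of-phase beams at $d=2$. Saturation of the nonlinearity, which is present in photorefractive crystals, is also outside our analysis. A direct test would compare a uniformly illuminated slit, which should show the thresholds of Eq.~\eqref{slit}, with a Gaussian aperture of the same rms width.

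In conclusion, we have obtained an exact conserved coupling for a partially coherent soliton pair, and shown that permanent splitting of in-phase solitons is possible precisely when the degree of coherence has a negative lobe. For well separated beams, a flat-top spectrum reverses binding, splitting, and energy exchange at equally spaced thresholds. A Gaussian spectrum can reverse the initial force, but it leaves in-phase pairs bound and well separated out-of-phase pairs free.

\end{document}
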